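\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dmax}{\Delta_{\rm max}}
\begin{document}

\begin{center}
{\LARGE Reflexivity of maximal Newton polyhedra\\[2mm]
without the pyramid lemma}\\[6mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf ABSTRACT}
\end{center}

By a theorem of Skarke, a maximal Newton polyhedron of dimension $n\le 4$ is
reflexive as soon as $(1,\ldots,1)$ is one of its interior points. The theorem
is proved here in one paragraph, directly from the definitions. The proof
covers single weight systems, combined weight systems and sublattices at once.

\section{Introduction}

Batyrev's construction \cite{Ba94} produces Calabi--Yau hypersurfaces and
their mirrors from reflexive polyhedra. To apply it to a hypersurface in a
weighted projective space, one has to know that the Newton polyhedron is
reflexive. For transverse hypersurfaces in weighted $\mathbb{P}^4$'s this was
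first found by computer \cite{COK}. Skarke \cite{Sk} explained the observation
by proving that, in up to four dimensions, it is enough for the maximal Newton
polyhedron to have ${\bf 1}=(1,\ldots,1)$ in its interior. His theorem entered
the classification of four dimensional reflexive polyhedra \cite{KS}. In the
language of ref.~\cite{Ba17} it says that pseudoreflexive polytopes of
dimension at most four are reflexive.

I know of two routes to this result:\\
(i) The proof in ref.~\cite{Sk} rests on a lemma about integer points in the
double of a pyramid of height $h\ge2$. One triangulates the base, introduces
adapted coordinates, builds two points at heights $1$ and $h-1$ from residues
modulo $h$, and shows that one of them lies in the doubled pyramid. That
pyramid is then compared with the doubled Newton polyhedron. The recent account
in ref.~\cite{HSA} relies on the same lemma.\\
(ii) The theorem can also be deduced from a counting criterion for reflexivity
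due to Heged\"us and Kasprzyk \cite{HK}. This criterion depends on Ehrhart
polynomials, Ehrhart--Macdonald reciprocity and a formula for the boundary
volume.

In the present note I give a proof that needs no auxiliary result. The saving
over (i) comes from not prescribing the height of the point that is to be
found. If the linear form defining a facet fails to be an integer at some
lattice point, then that point, whichever it is, can be moved into a position
where it yields a contradiction. The distance $h$ never appears, and neither
do the triangulation, the adapted coordinates, the residues or the doubled
polyhedra.

Two ingredients are inherited from ref.~\cite{Sk}, where they occur in a
different form: a choice between two complementary points, and the rounding of
an integer coordinate in the last step. The reduction of a lattice point to a
parallelepiped and the central symmetry of that parallelepiped are standard
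tools, familiar from the theory of Hilbert bases (see e.g.\ \cite{LTZ}).

Section 2 recalls the definitions. Section 3 contains the proof, followed by
some remarks and examples on which it does not depend.

\section{The polyhedra defined by weight systems}

Let $\Gamma\simeq\Z^n$ be a lattice and $\Delta$ a polytope with vertices in
$\Gamma$ that has the origin in its interior (interiors always refer to the
vector space spanned by $\Gamma$). Each facet of $\Delta$ spans a hyperplane
$u=1$, where $u$ is a linear form with $u\le1$ on $\Delta$. As this hyperplane
misses the origin, the facet has $n$ linearly independent vertices. The forms
$-u$ are the vertices of the dual polytope, so $\Delta$ is reflexive precisely
when every such $u$ takes only integer values on $\Gamma$. Uniqueness of the
interior lattice point, which is often included in the definition, is then
automatic: an interior lattice point has $u\le0$ for every facet, so all its
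positive multiples lie in the bounded set $\Delta$, and it must be the origin.

A weight system consists of positive rational numbers $q_i$ with
$\sum_i q_i=1$. Its maximal Newton polyhedron is the convex hull of the
nonnegative integer solutions $P$ of $\sum_i q_iP^i=1$. For a combination of
weight systems one imposes several such equations, each on a subset of the
coordinates $P^1,\ldots,P^k$, with every coordinate occurring at least once.
In terms of $x=P-{\bf 1}$ the equations become homogeneous. Their integer
solutions form a lattice $\Gamma\subseteq\Z^k$ of some rank $n$, the point
${\bf 1}$ becomes the origin, and the maximal Newton polyhedron is
\begin{equation}\label{max}
 \Dmax={\rm conv}\,\{x\in\Gamma:\ x^i\ge-1\ \mbox{ for }i=1,\ldots,k\}.
\end{equation}
The weights play no further role. From now on $\Gamma$ may be any sublattice
of $\Z^k$ of rank $n$ for which the set in braces is finite. This includes the
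sublattices that describe abelian orbifolds.

\section{Reflexivity derived from the definitions}

\noindent
{\bf Theorem} (Skarke){\bf :} If $n\le4$ and the origin is an interior point
of $\Dmax$, then $\Dmax$ is reflexive.\\[4pt]
{\it Proof:} Take a facet $u=1$ and linearly independent vertices
$V_1,\ldots,V_n$ of it. Suppose that there is a lattice point
$x=\sum_jt_jV_j$ for which $u(x)=\sum_jt_j$ is not an integer. This property
survives if we change the sign of $x$ or add integer multiples of the $V_j$,
so we may assume that $0\le t_j\le1$ for all $j$. Replacing $x$ by
$\sum_jV_j-x$ if necessary, we may also assume that $u(x)\le n/2\le2$.
Finally, if $u(x)<1$, we add $V_1$ to $x$. As $u(x)$ is not an integer, we now
have $1<u(x)<2$, with all $t_j\ge0$. Since $V_j^i\ge-1$, every coordinate of
$x$ satisfies
\begin{equation}\label{coord}
 x^i=\sum_jt_jV_j^i\ \ge\ -u(x)\ >\ -2 .
\end{equation}
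Being integers, the $x^i$ are at least $-1$. Hence $x\in\Dmax$ by
(\ref{max}), which contradicts $u(x)>1$.\hfill$\Box$

\noindent
{\bf Remarks:} Nothing is required of the $V_j$ beyond linear independence.
In ref.~\cite{Sk} the base of the pyramid is written as a standard simplex.
For $n=4$ this needs some care, because a tetrahedron whose only lattice
points are its vertices can have arbitrarily large volume \cite{Re}. The
adapted coordinates are then not lattice coordinates, and one has to allow
fractional coordinates for the peak. Here the question does not arise.

The same steps work in any dimension. Let $\Delta$ be a lattice polytope of
dimension $n\le2m$ with the origin in its interior, where $m$ is a positive
integer. If the form $u$ of some facet is not integer on $\Gamma$, then the
reduction, the reflection and repeated addition of $V_1$ give a lattice point
$x$ in the cone over that facet with $m-1<u(x)<m$. This point is interior to
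$m\Delta$ but lies outside $(m-1)\Delta$. If all the forms are integer, then
$u<m$ implies $u\le m-1$ on $\Gamma$. So $\Delta$ is reflexive if and only if
every interior lattice point of $m\Delta$ belongs to $(m-1)\Delta$. For $n=4$
and $m=2$ this recovers the criterion of ref.~\cite{HK} without Ehrhart theory.

\noindent
{\bf Examples:} For the quintic, $q_i=1/5$, consider the hyperplane $P^5=4$,
which also serves as an illustration in ref.~\cite{Sk}. It has $u=x^5/3$ and
is spanned by the points $V_j=e_j-(1,1,1,1,-3)$, $j=1,\ldots,4$, of $\Dmax$,
where the $e_j$ are the unit vectors. The lattice point $x=(1,0,0,0,-1)$ has
$u(x)=-1/3$. Reduction and reflection change its coefficients $t_j$ according
to
\[
 \tfrac13(2,-1,-1,-1)\ \longrightarrow\ \tfrac13(2,2,2,2)\
 \longrightarrow\ \tfrac13(1,1,1,1).
\]
The result is the point $(-1,-1,-1,-1,4)$ of $\Dmax$ with $u=4/3$, so the
hyperplane does not carry a facet.

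The bound $n\le4$ cannot be improved, as one sees from the weight system
$(1,1,1,1,1,2)/7$, a member of a family studied in ref.~\cite{Ba17}. Cutting
the simplex $P^i\ge0$ by $P^6\le3$ removes no integer point and leaves a
polytope with the integer vertices $7e_j$ and $e_j+3e_6$, $j=1,\ldots,5$. This
is therefore the maximal Newton polyhedron, and ${\bf 1}$ is in its interior.
The facet $P^6=3$ has $u=x^6/2$, which equals $1/2$ at the lattice point
$x=(-1,-1,0,0,0,1)$, so the polyhedron is not reflexive. Reducing $x$ gives
$t_1=\cdots=t_5=1/2$. This is the centre of the parallelepiped, where the
reflection has no effect and $u$ stays at $5/2$.

\end{document}
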